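\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate}

\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\inte}{int}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[Smooth polytopes with $d+2$ facets]{Smooth polytopes with $d+2$ facets and non-unimodal $h^*$-polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ferroni has recently disproved the conjecture that lattice polytopes with the integer decomposition property have unimodal $h^*$-polynomials. In this paper, we determine how few facets a smooth counterexample can have: in every sufficiently large dimension $d$, the minimum is $d+2$. Thus unimodality holds for all polarized smooth toric varieties of Picard number one and fails in Picard number two. It fails even for Fano varieties, and the coefficients can rise and fall arbitrarily often. The proof rests on an exact formula for the top coefficients in a three-parameter family. The case of singular simplices remains open.
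\end{abstract}

\maketitle

\section{Introduction}

\subsection{Basic notions and terminology}

We use \cite{BR} as a general reference for Ehrhart theory.

Let $P\subset\RR^d$ be a $d$-dimensional polytope with vertices in $\ZZ^d$. Its {\em $h^*$-polynomial} $h^*_P(t)=h_0^*+h_1^*t+\cdots+h_d^*t^d$ is defined by
\[
\sum_{k\ge0}\sharp(kP\cap\ZZ^d)\,t^k=\frac{h_P^*(t)}{(1-t)^{d+1}}.
\]
The coefficients are nonnegative integers, and the degree of $h^*_P$ is called the {\em degree} of $P$. We say that $P$ has the {\em integer decomposition property}, or is {\em IDP}, if for all $k\ge1$ every lattice point of $kP$ is a sum of $k$ lattice points of $P$. In this case $h_i^*>0$ for all $i$ up to the degree.

The polytope $P$ is {\em smooth} if the primitive facet normals at each vertex form a lattice basis. A smooth polytope with $d+\rho$ facets corresponds to an ample line bundle on a smooth projective toric variety $X_P$ of Picard number $\rho$.

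We call $h^*_P$ {\em unimodal} if $h_0^*\le\cdots\le h_j^*\ge\cdots\ge h_d^*$ for some $j$. Two numbers will measure the failure of this property. The first, $\osc(P)$, is the number of sign changes in the sequence of differences $h_i^*-h_{i-1}^*$, where zeros are ignored. The second, defined for an IDP polytope of degree $s\ge2$, is the depth of the deepest valley,
\[
\dep(P)=\max_{0\le i<j<k\le s}\frac{\min(h_i^*,h_k^*)}{h_j^*}.
\]
If $\osc(P)\ge2$ or $\dep(P)>1$, then $h_P^*$ is not unimodal.

\subsection{Background}

The conjecture that IDP polytopes have unimodal $h^*$-polynomials is usually traced back to Stanley \cite{Sta89}; see also \cite{SVL}. The following results describe where it stands.\medskip

\begin{enumerate}
\item {\em Gorenstein polytopes}: Bruns and R\"omer \cite{BrRo} proved unimodality for Gorenstein polytopes with a regular unimodular triangulation. Adiprasito, Papadakis, Petrotou and Steinmeyer \cite{APPS,APP} extended this to all Gorenstein IDP polytopes.\medskip

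\item {\em The upper half of the coefficients}: The same work shows that every $d$-dimensional IDP polytope satisfies
\begin{equation}\label{app}
h_k^*\ge h_{k+1}^*\ \text{ for } k\ge\tfrac{d+1}2,
\qquad
h_k^*\ge h_{d+1-k}^*\ \text{ for } k\le\tfrac{d+1}2,
\end{equation}
where $h^*_{d+1}=0$.\medskip

\item {\em Counterexamples}: Hofscheier, Kurylenko and Nill \cite{HKN} found a very ample polytope with a non-unimodal $h^*$-polynomial. Shortly afterwards, Ferroni \cite{Fer} disproved the conjecture itself. His examples are Cayley sums, and some of them are smooth. This is the work closest to ours, and the idea of looking for counterexamples among Cayley sums is due to him.\medskip

\item {\em Few facets}: For IDP polytopes with $d+1$ facets, that is, for simplices, the conjecture is open. Liu and Zhang \cite{LZ} proved it for simplices of prime normalized volume. For smooth simplices it is elementary (Lemma~\ref{simplex}).
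\end{enumerate}

\subsection{Counterexamples with few facets}

In view of (3) and (4), one may ask whether the conjecture survives when the number of facets exceeds the dimension only by a small constant. To our knowledge, this was not known for any constant larger than one. Our main result (Theorem~\ref{main}) is a limit theorem for the top coefficients of a family of polytopes with $d+2$ facets. We state its consequences here. The first one locates the threshold for smooth polytopes exactly.

\begin{Corollary}\label{cor1}
For every sufficiently large $d$, the least number of facets of a smooth $d$-dimensional IDP polytope with non-unimodal $h^*$-polynomial is $d+2$.

Moreover, for every $r$ and every sufficiently large $d$ there is a smooth $d$-dimensional IDP polytope $P$ with $d+2$ facets such that $X_P$ is a Fano variety and $\osc(P)\ge r$.
\end{Corollary}

The Ehrhart ring of each of these polytopes is the ring of invariants of a linear action of $\CC^*$ with only three distinct weights. Equivalently, it is the algebra of the monoid of nonnegative solutions of a single linear equation, namely \eqref{eqn} below.

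The second consequence is that the valleys need not be shallow.

\begin{Corollary}\label{cor2}
Let $\delta<1/(e-2)=1.392\ldots$. For every sufficiently large $d$ there is a smooth $d$-dimensional IDP polytope $P$ with $d+2$ facets such that $\dep(P)>\delta$.
\end{Corollary}

\subsection{Future work}

We do not settle the case of arbitrary IDP simplices. By Corollary~\ref{cor1}, it is the only case in which a bound on the number of facets minus the dimension can still imply unimodality.

We also do not know whether the conjecture is true up to a constant factor.

\begin{Question}
Is there a constant $C$ such that $\dep(P)\le C$ for all IDP polytopes $P$ of degree at least two?
\end{Question}

Corollary~\ref{cor2} forces $C\ge1/(e-2)$. For polytopes with an interior lattice point, known inequalities show that $C=2$ works (Proposition~\ref{two}).

\subsection{Organization of the paper}

Section~2 introduces the polytopes and computes their $h^*$-polynomials. Section~3 contains the limit theorem, its proof, and the proofs of the statements above.

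\section{A family of polytopes with $d+2$ facets}

\subsection{The polytopes and their monoids}

For positive integers $n,m,a$, let $P(n,m,a)\subset\RR^{n+m}$ be the set of points $(x_1,\ldots,x_n,y_1,\ldots,y_{m-1},z)$ with nonnegative coordinates such that
\[
y_1+\cdots+y_{m-1}+z\le1,\qquad x_1+\cdots+x_n\le1+(a-1)z.
\]
This is the Cayley sum of $m$ copies of the standard $n$-simplex and one copy of its $a$-th dilate. Its toric variety is a $\PP^m$-bundle over $\PP^n$ and appears in Kleinschmidt's classification \cite{Kle}.

Denote the slack variables of the two inequalities by $y_m$ and $x_0$. The lattice points of $kP(n,m,a)$ then correspond to the nonnegative integer solutions of
\begin{equation}\label{eqn}
x_0+\cdots+x_n=y_1+\cdots+y_m+az
\end{equation}
that satisfy
\begin{equation}\label{deg}
y_1+\cdots+y_m+z=k.
\end{equation}
The interior lattice points correspond to the positive solutions.

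The following facts are standard. We include the short proof.

\begin{Lemma}\label{basic}
The polytope $P=P(n,m,a)$ is a smooth IDP polytope of dimension $d=n+m$ with $d+2$ facets. If $a\le n+1$, then $X_P$ is a Fano variety.
\end{Lemma}

\begin{proof}
The vertices of $P$ are the nonnegative solutions of \eqref{eqn} and \eqref{deg} with $k=1$ in which exactly one of $x_0,\ldots,x_n$ and exactly one of $y_1,\ldots,y_m,z$ is nonzero. Every such choice gives a vertex, and this vertex is integral. The two chosen variables are integral affine functions of the other $d$: first solve \eqref{deg}, then \eqref{eqn}. Hence the $d$ variables that vanish at the vertex form a system of lattice coordinates. So $P$ is smooth, and each of the $d+2$ variables defines a facet.

Let $(x,y,z)$ be a lattice point of $kP$. By \eqref{eqn}, the vector $x$ is a sum of $y_1+\cdots+y_m$ unit vectors and of $z$ nonnegative integer vectors with coordinate sum $a$. Pair these summands with the corresponding unit vectors in the variables $(y,z)$. This writes $(x,y,z)$ as a sum of $k$ lattice points of $P$.

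Finally, for any $b,b'>0$ the nonnegative solutions of
\[
y_1+\cdots+y_{m-1}+z\le b,\qquad x_1+\cdots+x_n\le b'+(a-1)z
\]
form a polytope whose vertices have the same description as above. It therefore has the same normal fan as $P$. If $a\le n+1$, we may take $b=m+1$ and $b'=n+2-a$. Then $(1,\ldots,1)$ has lattice distance one from every facet, so the anticanonical divisor of $X_P$ is ample.
\end{proof}

\subsection{The top coefficients of the $h^*$-polynomial}

Put $(\alpha)_j=\alpha(\alpha+1)\cdots(\alpha+j-1)$ and, for $\gamma>0$,
\[
F(\alpha,\beta;\gamma;u)=\sum_{j\ge0}\frac{(\alpha)_j(\beta)_j}{(\gamma)_j}\,\frac{u^j}{j!}.
\]
We need two classical identities of power series. The first is Euler's transformation \cite[Theorem~2.2.5]{AAR},
\begin{equation}\label{euler}
F(\alpha,\beta;\gamma;u)=(1-u)^{\gamma-\alpha-\beta}F(\gamma-\alpha,\gamma-\beta;\gamma;u).
\end{equation}
The second is Ehrhart--Macdonald reciprocity \cite[Chapter~4]{BR}: for a $d$-dimensional lattice polytope $P$,
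\begin{equation}\label{recip}
\sum_{k\ge1}\sharp(\inte(kP)\cap\ZZ^d)\,u^k=\frac{u^{d+1}h_P^*(1/u)}{(1-u)^{d+1}}.
\end{equation}

\begin{Proposition}\label{formula}
Let $m>n$. Then $P(n,m,a)$ has degree $n$, and
\[
\sum_{k=0}^nh^*_{n-k}u^k=(1-u)\sum_{i\ge1}\binom{ai+m-1}{n}u^{i-1}F(ai-n,-n;ai+m-n;u).
\]
\end{Proposition}

\begin{proof}
We count the positive solutions of \eqref{eqn} with $z=i\ge1$ and $y_1+\cdots+y_m=m+j$, where $j\ge0$. There are $\binom{m+j-1}{j}$ choices for $y$ and $\binom{ai+m+j-1}{n}$ choices for $x$. These solutions have $k=i+m+j$ in \eqref{deg}. Inserting this into \eqref{recip} and dividing by $u^{m+1}$ gives
\[
u^nh_P^*(1/u)=(1-u)^{n+m+1}\sum_{i\ge1}u^{i-1}\sum_{j\ge0}\binom{m+j-1}{j}\binom{ai+m+j-1}{n}u^j.
\]
The right-hand side is a power series with nonzero constant term, so the degree is $n$. We have
\[
\binom{m+j-1}{j}=\frac{(m)_j}{j!},\qquad
\binom{ai+m+j-1}{n}=\binom{ai+m-1}{n}\frac{(ai+m)_j}{(ai+m-n)_j}.
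\]
Thus the inner sum equals $\binom{ai+m-1}{n}F(m,ai+m;ai+m-n;u)$. By \eqref{euler},
\[
F(m,ai+m;ai+m-n;u)=(1-u)^{-n-m}F(ai-n,-n;ai+m-n;u),
\]
and the formula follows.
\end{proof}

\section{The limit of the top coefficients}

\subsection{The main result}

For real numbers $c>0$ and $\nu\ge0$, define $\varphi_k=\varphi_k(c,\nu)$ by the Taylor expansion
\[
\Phi_{c,\nu}(u)=\frac{(1-u)\,e^{\nu u}}{e^{c(u-1)}-u}=\sum_{k\ge0}\varphi_ku^k.
\]
Series of this form are familiar in probability theory, from the renewal function of the uniform distribution and from the Pollaczek--Khinchine formula for queues with constant service time. We will not use these interpretations.

\begin{Theorem}\label{main}
Let $(n,m,a)$ run through a sequence of triples of positive integers such that
\[
n\to\infty,\qquad \frac{an}{m}\to c\in(0,\infty),\qquad\frac{n^2}{m}\to\nu\in[0,\infty),
\]
and let $P=P(n,m,a)$. Then for every fixed $k\ge0$,
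\begin{equation}\label{limit}
h^*_{n-k}\Big/\binom{m-1}{n}\longrightarrow\varphi_k(c,\nu).
\end{equation}
Moreover, the following hold:
\begin{itemize}
\item[(a)] if $c=1$, then $\osc(P)\to\infty$;
\item[(b)] if $c>1$, then $\liminf\dep(P)\ge1/(e^c-1-c+\nu)$.
\end{itemize}
\end{Theorem}

\begin{Example}
A valley can also be read off directly from Proposition~\ref{formula}. Fix $n=50$, put $m=44a$, and let $a\to\infty$. Then
\begin{align*}
\frac{h^*_{50}+h^*_{49}}{h^*_{50}}&\to\Big(\frac{46}{45}\Big)^{50}-\frac{50}{45}=1.889\ldots,\\
\frac{h^*_{50}+h^*_{49}+h^*_{48}}{h^*_{50}}&\to\Big(\frac{47}{45}\Big)^{50}-\frac{100}{46}\Big(\frac{46}{45}\Big)^{50}+\frac{1225}{45^2}=2.876\ldots.
\end{align*}
For large $a$, the ratios $h^*_{48}:h^*_{49}:h^*_{50}$ are therefore about $0.99:0.89:1$.
\end{Example}

\subsection{Preliminary results}

We first study the numbers $\varphi_k$. Pringsheim's theorem \cite[Theorem~IV.6]{FS} states that a power series with nonnegative coefficients and radius of convergence $R\in(0,\infty)$ is singular at the point $R$.

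\begin{Lemma}\label{signs}
Let $c=1$ and $\nu\ge0$. Then $\varphi_k-\varphi_{k-1}$ is positive for infinitely many $k$ and negative for infinitely many $k$.
\end{Lemma}

\begin{proof}
The function $e^{u-1}-u$ has a zero of order exactly two at $u=1$, and it is positive at all other real points. Hence
\[
E(u)=\frac{e^{u-1}-u}{(1-u)^2}
\]
is an entire function of order one that is positive on $\RR$.

Suppose that $E$ has no complex zero. Hadamard's factorization theorem then gives $E(u)=e^{\alpha+\beta u}$. This is impossible, because $|u|E(u)\to1$ as $u\to-\infty$ along the real axis. Therefore
\[
(1-u)\Phi_{1,\nu}(u)=\frac{e^{\nu u}}{E(u)}=\varphi_0+\sum_{k\ge1}(\varphi_k-\varphi_{k-1})u^k
\]
has a pole, and its radius of convergence $R$ is finite and positive. However, the function is analytic at the real point $R$.

If its coefficients were eventually nonnegative or eventually nonpositive, we could subtract a polynomial, change the sign if necessary, and contradict Pringsheim's theorem.
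\end{proof}

\begin{Lemma}\label{growth}
We have $\varphi_0=e^c$ and $\varphi_1=e^c(e^c-1-c+\nu)>0$. If $c>1$, then the sequence $(\varphi_k)$ is unbounded.
\end{Lemma}

\begin{proof}
Expanding a geometric series gives
\begin{equation}\label{expand}
\Phi_{c,\nu}(u)=(1-u)\sum_{i\ge1}e^{ci}\,u^{i-1}\,e^{(\nu-ci)u},
\end{equation}
from which we read off $\varphi_0$ and $\varphi_1$.

Let $c>1$. The function $e^{c(u-1)}-u$ is positive at $u=0$. At $u=1$ it vanishes and has derivative $c-1>0$, so it is negative slightly to the left of $1$. Hence $\Phi_{c,\nu}$ has a pole in $(0,1)$, and its radius of convergence is less than one.
\end{proof}

The next lemma is well known. It provides the lower bound in Corollary~\ref{cor1}.

\begin{Lemma}\label{simplex}
Every smooth lattice simplex has a unimodal $h^*$-polynomial.
\end{Lemma}

\begin{proof}
The only smooth complete fan in $\RR^d$ with $d+1$ rays is that of $\PP^d$. So the simplex is the $r$-th dilate of a unimodular simplex for some $r\ge1$. Its coefficient $h_k^*$ is the coefficient of $t^{rk}$ in $(1+t+\cdots+t^{r-1})^{d+1}$. A product of symmetric unimodal polynomials with nonnegative coefficients is unimodal \cite[Proposition~1]{Sta89}, and every subsequence of a unimodal sequence is unimodal.
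\end{proof}

\subsection{Proof of Theorem \ref{main}}

The assumptions imply that $n/m\to0$ and $a/m\to0$. In particular, Proposition~\ref{formula} applies to all but finitely many of the triples.

Fix $i\ge1$. Uniformly for $1\le l\le n$ we have $ai/(m-l)=(ci+o(1))/n$. Therefore
\[
\binom{ai+m-1}{n}\Big/\binom{m-1}{n}=\prod_{l=1}^n\Big(1+\frac{ai}{m-l}\Big)\longrightarrow e^{ci}.
\]
Next fix $j\ge0$. The coefficient of $u^j$ in $F(ai-n,-n;ai+m-n;u)$ is
\[
\frac1{j!}\prod_{l=0}^{j-1}\frac{(ai-n+l)(l-n)}{ai+m-n+l}.
\]
In each factor, the numerator is $n^2-ian+O(a+n)$ and the denominator is $m(1+o(1))$. Each factor thus tends to $\nu-ci$, and the coefficient tends to $(\nu-ci)^j/j!$.

Only the terms with $i\le k+1$ and $j\le k$ contribute to the coefficient of $u^k$ in Proposition~\ref{formula}. We may therefore pass to the limit term by term. Comparing the result with \eqref{expand} proves \eqref{limit}. It remains to treat the two cases (a) and (b).

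\subsection{The case $c=1$}

Let $r$ be given. By Lemma~\ref{signs}, there are indices $1\le k_0<k_1<\cdots<k_r$ such that the differences $\varphi_{k_s}-\varphi_{k_s-1}$ are nonzero and alternate in sign. These are finitely many strict inequalities. By \eqref{limit}, the differences $h^*_{n-k_s}-h^*_{n-k_s+1}$ eventually have the same signs, and then $\osc(P)\ge r$. This proves (a).

\subsection{The case $c>1$}

By \eqref{limit}, all $\varphi_k$ are nonnegative. Lemma~\ref{growth} therefore gives an index $K\ge2$ with $\varphi_K>\varphi_0$. For $n\ge K$ we obtain
\[
\dep(P)\ge\frac{\min(h^*_{n-K},h^*_n)}{h^*_{n-1}}\longrightarrow\frac{\varphi_0}{\varphi_1}=\frac1{e^c-1-c+\nu}.
\]
This proves (b), and with it Theorem~\ref{main}. \qed

\subsection{Consequences}

\begin{proof}[Proof of Corollary \ref{cor1}]
Take $n=a=\lfloor\sqrt d\rfloor$ and $m=d-n$. By Lemma~\ref{basic}, $P=P(n,m,a)$ is a smooth $d$-dimensional IDP polytope with $d+2$ facets, and $X_P$ is Fano. As $d\to\infty$, Theorem~\ref{main} applies with $c=\nu=1$, so $\osc(P)\to\infty$. In particular, $h_P^*$ is not unimodal for large $d$. By Lemma~\ref{simplex}, no smooth example has fewer facets.
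\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Choose $c>1$ so close to $1$ that $1/(e^c-1-c)>\delta$. Take $n=\lfloor d^{1/3}\rfloor$, $m=d-n$ and $a=\lfloor cm/n\rfloor$. As $d\to\infty$, Theorem~\ref{main}(b) applies with $\nu=0$. Lemma~\ref{basic} gives the remaining properties.
\end{proof}

We close with the upper bound mentioned in the introduction. Besides \eqref{app}, it uses Stanley's inequality \cite{Sta91}: a lattice polytope of degree $s$ satisfies
\begin{equation}\label{stanley}
h_0^*+\cdots+h_i^*\le h_s^*+\cdots+h_{s-i}^*\qquad(0\le i\le s).
\end{equation}

\begin{Proposition}\label{two}
Let $P$ be an IDP polytope of dimension $d\ge2$ with an interior lattice point. Then $\dep(P)\le2$.
\end{Proposition}

\begin{proof}
The degree of $P$ is $d$. Let $0\le i<j<k\le d$. If $j\ge(d+1)/2$, then $h_k^*\le h_j^*$ by \eqref{app}.

Now let $j<(d+1)/2$. By \eqref{app}, we have $h_l^*\ge h^*_{d+1-l}$ for $0\le l<i$. Subtracting these inequalities from \eqref{stanley} gives $h_i^*\le h^*_{d+1-i}+h^*_{d-i}$. Since $d-i\ge d+1-j\ge(d+1)/2$, both parts of \eqref{app} now yield
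\[
h_i^*\le2h^*_{d+1-j}\le2h_j^*.\qedhere
\]
\end{proof}

\end{document}
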